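\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\Con}{\mathscr C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Geometric control does not stabilize waves for the Zaremba boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the theorem of Bardos, Lebeau and Rauch is false for the Zaremba boundary condition. In every dimension $d\ge2$ there is a smooth Euclidean domain, with a smooth damping met by every ray, in which the energy has no uniform decay. For Riemannian metrics in dimension $d\ge3$, geometric control implies no rate better than the logarithmic one. The waves are trapped by diffraction at the junction of the two boundary conditions. In the plane, under a nondegeneracy assumption, this is the only obstruction: exponential stabilization holds if and only if geometric control holds and an explicit equation on the directions at the junction has no bound state. The same mechanism defeats geometric control for the Dirichlet problem in a strictly convex domain with two corners.
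\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Framework}
This article is concerned with the decay of damped waves under mixed boundary conditions. Let $\Omega$ be a smooth bounded domain of $\R^d$, or the interior of a compact connected Riemannian manifold with boundary. We split $\d\Omega$ into two nonempty open sets $\d\Omega_D$, $\d\Omega_N$ and their common boundary $\Gamma$, a smooth manifold of dimension $d-2$ called the junction. Given $a\in\Con^\infty(\overline\Omega)$ with $a\ge0$ and $\omega=\{a>0\}\neq\emptyset$, we consider
\[
\begin{cases}
\d_t^2u-\Delta u+a\,\d_tu=0&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\d\Omega_D\times(0,\infty),\\
\d_\nu u=0&\text{on }\d\Omega_N\times(0,\infty).
\end{cases}
\]
Let $H^1_D=\{u\in H^1(\Omega),\ u_{|\d\Omega_D}=0\}$ and let $P=-\Delta$ be the self-adjoint operator with this form domain. On $H=H^1_D\oplus L^2(\Omega)$, with the energy norm, the equation defines a contraction semigroup $e^{tA}$, where
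\[
A=\begin{pmatrix}0&1\\-P&-a\end{pmatrix},\qquad \mathcal D(A)=\mathcal D(P)\oplus H^1_D.
\]

With a single boundary condition, the energy decays exponentially when every ray meets $\omega$. This is the Geometric Control Condition (GCC) of Bardos, Lebeau and Rauch~\cite{BLR}; see also Lebeau~\cite{Le} and Burq, Dehman and Le~Rousseau~\cite{BDLR}. For the Zaremba problem with a boundary feedback, multipliers give exponential decay in special geometries~\cite{KZ,BLM}, and Carleman estimates give logarithmic decay in any geometry~\cite{CR14}. Cornilleau and Robbiano~\cite{CR} proved exponential decay under a modified GCC, which puts additional requirements on $\Gamma$. For $d=2$ they amount to $a>0$ on $\Gamma$. Their work leaves open what an undamped junction does to high frequency energy, and hence whether GCC itself is sufficient.

One might expect that it is. At a conic point a diffracted wave is weaker than the incident one, unless the latter is focused on the point (Melrose and Wunsch~\cite{MW}, Hintz~\cite{Hi}). Baskin and Wunsch~\cite{BW} deduced that diffracted rays do not spoil the nontrapping estimates when conic points are neither conjugate nor collinear. Focusing does have an effect: Verdasco~\cite{Ve1,Ve2} showed that antipodal point scatterers on a sphere produce semiclassical measures which are not invariant, and that this cannot occur without focusing. But a diffracted wave spreads in all directions, and part of it should then reach the damping.

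We show that it need not. We construct waves that diffraction sends back and forth between two junction points, and whose diffracted part cancels exactly in all the directions leading to $\omega$. To our knowledge, no example was known in which diffraction at a junction or at a corner defeats geometric control.

\subsection{Geometry}\label{sec:geo}

\paragraph{Rays.}
A \emph{ray} is a generalized bicharacteristic of Melrose and Sj\"ostrand~\cite{MS}, run at unit speed; see \cite[Section 24.3]{Ho}. Rays do not depend on the boundary conditions. We say that $\Omega$ has \emph{finite contact} if no geodesic is tangent to $\d\Omega$ to infinite order. Rays then define a continuous flow on the unit cotangent bundle, incident and reflected covectors being identified.

\begin{definition}
GCC holds if, for some $T>0$, every ray of length $T$ meets $\omega$.
\end{definition}

Rays form a compact family. Thus GCC holds if and only if no \emph{complete} ray, that is no ray defined on $\R$, avoids $\omega$.

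\paragraph{Directions at the junction.}
In the rest of this subsection $\Omega\subset\R^2$ has finite contact, and $\Gamma$ is a finite set. A direction at $p\in\Gamma$ is given by its angle $\theta$ with the Neumann side. We set $\Theta=\Gamma\times(0,\pi)$, we write $\theta$ for $(p,\theta)$, and we denote by $\gamma_\theta$ the ray with this initial direction. Let
\[
K=\{\theta\in\Theta,\ \gamma_\theta\text{ comes back to }\Gamma\text{ without having met }\omega\}.
\]
We call $\theta$ \emph{focusing} if $\gamma_\theta$ comes back to $\Gamma$, if it is transversal to $\d\Omega$ up to and including its first return, and if the neighboring rays reach the same point after the same number of reflections. Focusing directions form an open set $\F$. For $\theta\in\F$, let $\sigma(\theta)$ be the direction from which $\gamma_\theta$ arrives and $\ell(\theta)$ its length. Let $\iota(\theta)$ be twice the number of Dirichlet reflections, plus the number of points conjugate to $p$ strictly between the two ends. Then $\sigma$ is a smooth involution of $\F$, and $\ell$, $\iota$ are locally constant.

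\paragraph{Bound states.}
Transport along the rays at frequency $1/h$ is the unitary operator on $L^2(\F)$
\[
(T_hf)(\sigma(\theta))=e^{i\ell(\theta)/h-i\pi\iota(\theta)/2}\,|\sigma'(\theta)|^{-1/2}f(\theta).
\]
Diffraction is described by the unitary operator $S$ on $L^2(\Theta)$ defined at each junction point by
\[
S\phi_n=(-1)^n\phi_n,\qquad \phi_n(\theta)=\sqrt{2/\pi}\,\cos\big((n+\tfrac12)\theta\big),\quad n\ge0.
\]

\begin{definition}
A \emph{bound state} is a nonzero $f\in L^2(\Theta)$, vanishing outside $K\cap\F$, such that
\[
\liminf_{h\to0^+}\|T_hf+Sf\|_{L^2(\Theta)}=0 .
\]
\end{definition}

\subsection{Statement of Theorems}

Our first result answers the question above.

\begin{theorem}\label{th:euclid}
Let $d\ge2$. There exist a smooth bounded domain $\Omega\subset\R^d$ diffeomorphic to a ball, a junction $\Gamma$ diffeomorphic to $\mathbb S^{d-2}$, and a smooth damping satisfying GCC, such that for the Euclidean Laplacian
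\[
\|e^{tA}\|_{\mathcal L(H)}=1\quad\text{for all }t\ge0 .
\]
For $d=2$ the domain has finite contact.
\end{theorem}

For the same $\Omega$ and $a$, the Dirichlet problem is exponentially stable. One may still hope that GCC gives a polynomial rate for regular data. This is false as well.

\begin{theorem}\label{th:log}
Let $d\ge3$ and let $\kappa$ be a positive function with $\kappa(t)\log t\to0$ as $t\to\infty$. On the product of a disc and the torus $\mathbb T^{d-2}$ there exist a smooth metric with totally geodesic boundary, a smooth junction, a smooth damping satisfying GCC, and $U_0\in\mathcal D(A)$, such that
\[
\limsup_{t\to\infty}\ \kappa(t)^{-1}\|e^{tA}U_0\|_H=\infty .
\]
\end{theorem}

The rate $1/\log t$ is the one that Carleman estimates give with no geometric hypothesis (see \cite{Le,CR14}). So GCC alone does not improve on it.

In the plane we can say what must be added to GCC.

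\begin{theorem}\label{th:iff}
Let $\Omega\subset\R^2$ have finite contact, and assume that $K\setminus\F$ has measure zero. Then $e^{tA}$ is exponentially stable if and only if
\begin{description}
\item[1)] GCC holds, and
\item[2)] there is no bound state.
\end{description}
Both conditions are necessary without the assumption on $K\setminus\F$.
\end{theorem}

Trapping by diffraction is not peculiar to mixed conditions. At a corner, let a ray be continued in the sense of~\cite{MW}: the incoming and outgoing directions are joined by an angular path of length $\pi$, reflected on the two sides. These \emph{geometric rays} include all limits of rays that miss the corners.

\begin{theorem}\label{th:corner}
There exist a strictly convex domain $\Omega\subset\R^2$, smooth except for two corners of angle $2\pi/3$, a smooth damping and $T>0$, such that every geometric ray of length $T$ meets $\omega$, while the semigroup of the Dirichlet problem has norm $1$ for all $t\ge0$.
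\end{theorem}

\begin{remark}
The assumption in Theorem~\ref{th:iff} excludes two degenerate situations: a positive measure of the returning rays graze the boundary, or the landing point is constant on a set of positive measure without being locally constant there. We have no analogue of Theorem~\ref{th:iff} for $d\ge3$. We do not know whether Theorem~\ref{th:log} holds for $d=2$, or for the Euclidean metric.
\end{remark}

The proofs are organized as follows. In Section~\ref{sec:semi} we reduce stabilization to the absence of quasimodes, and we describe waves near a junction point. Theorem~\ref{th:iff} is proved in Section~\ref{sec:iff}. In Section~\ref{sec:ex} we find two nonnegative functions, fixed by $S$, which vanish on a whole sector. Two mirrors carry one onto the other, and the angular map that does so expels every ray. This gives Theorems~\ref{th:euclid} and~\ref{th:corner}. In Section~\ref{sec:log} we realize the same map on a sphere and make the quasimodes exponentially accurate, which gives Theorem~\ref{th:log}. Appendix~\ref{sec:app} contains two lemmas of geometric optics.

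Several tools are borrowed. The operator $S$ is, up to a constant, the scattering matrix of a cone~\cite{CT}. Operators like $T_h$ appear in spectral asymptotics at focal points~\cite{SV}. The norms of Section~\ref{sec:apriori} are those of Agmon and H\"ormander~\cite{AH}. Shaping two mirrors to realize a given map is classical in antenna design~\cite{Ga}, and placing one quasimode in each of a sequence of cells is a device used in~\cite{CZ}. The sufficiency part of Theorem~\ref{th:iff} relies on the analysis of semiclassical measures in~\cite{CR}.

\section{Semiclassical formulation}\label{sec:semi}

\subsection{Evolution equation and quasimodes}
We write $\|\cdot\|$ and $(\cdot|\cdot)$ for $L^2$ norms and products. If $u\in\mathcal D(P)$, $\Lambda>0$ and $W=(u,i\Lambda u)$, then $\|W\|_H\ge\Lambda\|u\|$ and, by Duhamel's formula,
\begin{equation}\label{eq:duh}
\|e^{tA}W-e^{i\Lambda t}W\|_H\le t\|(A-i\Lambda)W\|_H\le t\big(\|(P-\Lambda^2)u\|+\Lambda\|au\|\big).
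\end{equation}

\begin{lemma}\label{lem:quasi}
The semigroup fails to be exponentially stable if and only if there are $u_h\in\mathcal D(P)$, for a sequence $h\to0^+$, such that
\begin{equation}\label{eq:quasi}
\|u_h\|=1,\qquad \|(h^2P-1)u_h\|=o(h),\qquad \|a^{1/2}u_h\|\to0 .
\end{equation}
In that case $\|e^{tA}\|=1$ for all $t$, and $u_h$ can be taken in the spectral subspace $|\sqrt P-1/h|\le1$.
\end{lemma}

\begin{proof}
If \eqref{eq:quasi} holds, \eqref{eq:duh} with $\Lambda=1/h$ gives $\|e^{tA}\|=1$. Conversely, $A$ has compact resolvent and, by unique continuation, no imaginary eigenvalue. If stability fails, the Gearhart--Huang--Pr\"uss theorem~\cite{EN} gives unit vectors $U_h=(u_0,u_1)$ with $(A-i/h)U_h\to0$. The real part of the product with $U_h$ gives $a^{1/2}u_1\to0$. Hence $(A_0-i/h)U_h\to0$, where $A_0$ is the skew-adjoint generator without damping. If $\eps_h\to0$ slowly enough, $U_h$ differs by $o(1)$ from its spectral projection on $|A_0/i-1/h|\le\eps_h$. The second component of this projection has norm tending to $1/\sqrt2$, and we normalize it.
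\end{proof}

\subsection{A priori estimate near the junction}\label{sec:apriori}
Until the end of Section~\ref{sec:iff}, $\Omega\subset\R^2$ has finite contact. Near $p\in\Gamma$ we use a conformal coordinate $y$, smooth up to the boundary, centered at $p$ and isometric at $p$. It sends $\Omega$ to the half plane $\Pi=\{0<\theta<\pi\}$ and $\d\Omega_N$ to $\{\theta=0\}$. We have $\Delta_x=\mathsf n^{-1}\Delta_y$ and $dx=\mathsf n\,dy$, with $\mathsf n$ smooth and $\mathsf n(0)=1$. Set
\[
N_h(u)=\|u\|+h^{-1}\|(h^2P-1)u\|.
\]

\begin{proposition}\label{prop:apriori}
There is $C>0$ such that, for $u\in\mathcal D(P)$, $h\le1$ and $s\ge h$,
\[
\int_{\dist(x,\Gamma)<s}\big(|u|^2+|h\nabla u|^2\big)dx\le CsN_h(u)^2 .
\]
\end{proposition}

\begin{proof}
Write $N=N_h(u)$, so that $\|h\nabla u\|\lesssim N$. Let $w=r^{1/2}\chi_0(r)u$, where $r=|y|$ and $\chi_0$ is a fixed cutoff. We view $w$ as a function of $r$ with values in $L^2(0,\pi)$. It solves
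\[
h^2w''-h^2r^{-2}\mathsf Lw+\mathsf nw=hq,\qquad \|q\|_{L^2(drd\theta)}\lesssim N,
\]
where $\mathsf L=-\d_\theta^2-1/4$. This operator is nonnegative, since its eigenfunctions are the $\phi_n$. In particular $\|r^{-1}\chi_0u\|\lesssim\|\nabla u\|$, and therefore $\|hw'\|_{L^2(drd\theta)}\lesssim N$. Let
\[
G(r)=\int_r^\infty h^2t^{-3}(\mathsf Lw|w)(t)\,dt,\qquad E(r)=\|hw'\|^2+(\mathsf nw|w)+rG'(r).
\]
The equation gives $E'=2\Re(q|hw')+(\d_r\mathsf n\,w|w)-2G'$. Integrating from $r$ to $\infty$, we get $E+2G\lesssim N^2$. As $G\ge0$, this implies
\[
(\mathsf nw|w)+(rG)'\le CN^2 .
\]
The function $t^{-2}(\mathsf Lw|w)$ is integrable because $u\in H^1$. So $rG(r)\to0$ as $r\to0$, by dominated convergence. Integrating over $(0,s)$ gives the bound on $u$. The bound on $h\nabla u$ follows from Caccioppoli's inequality, since $s\ge h$.
\end{proof}

Let $\Omega_0=\{\dist(x,\Gamma)<h\}$ and $\Omega_j=\{2^{j-1}h\le\dist(x,\Gamma)<2^jh\}$ for $j\ge1$. Set
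\[
\|q\|_*=\sum_{j\ge0}(2^jh)^{1/2}\|q\|_{L^2(\Omega_j)}\lesssim\|q\|.
\]
Then
\begin{equation}\label{eq:dual}
|(u|q)|\lesssim N_h(u)\|q\|_*,\qquad \|(h^2P-1-ih)^{-1}q\|\lesssim h^{-1}\|q\|_* .
\end{equation}
The first estimate follows from Proposition~\ref{prop:apriori}. The second follows by duality, because $N_h\big((h^2P-1+ih)^{-1}\psi\big)\le2h^{-1}\|\psi\|$.

\subsection{Model solutions and beams}
For a finite sum $g=\sum c_n\phi_n$, set on $\Pi$
\[
Vg=\sqrt{2\pi}\sum i^{n+1}c_nJ_{n+1/2}(r)\phi_n(\theta).
\]
This function is locally in $H^1$, satisfies the boundary conditions, and solves $(\Delta+1)Vg=0$. By the asymptotics of Bessel functions,
\begin{equation}\label{eq:far}
r^{1/2}Vg=e^{ir}g-e^{-ir}Sg+O(1/r)\quad\text{as }r\to\infty,
\end{equation}
and this may be differentiated in $r$. Away from $\Gamma$ we use ordinary geometric optics, in the following form (see Appendix~\ref{sec:app}).

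\begin{lemma}\label{lem:beam}
Let $\varphi\in\Con_0^\infty(\F)$. There are functions $B_h\in\Con^\infty(\overline\Omega\setminus\Gamma)$ satisfying the boundary conditions and the following properties.
\begin{description}
\item[i)] In Euclidean polar coordinates on a fixed neighborhood of $\Gamma$, $B_h=r^{-1/2}(e^{ir/h}\varphi+e^{-ir/h}T_h\varphi)$.
\item[ii)] Outside any neighborhood of $\Gamma$, $(h^2\Delta+1)B_h=O(h^2)$ in $L^2$.
\item[iii)] For $q\in\Con(\overline\Omega)$, $\int q|B_h|^2dx\to\int_\F|\varphi(\theta)|^2\int_0^{\ell(\theta)}q(\gamma_\theta(t))\,dt\,d\theta$.
\end{description}
\end{lemma}

Fix $\chi\in\Con_0^\infty([0,2))$ equal to $1$ on $[0,1]$. For $R\ge1$, let $\chi_R=\chi(|y|/Rh)$ near each point of $\Gamma$. Multiplication by $\chi_R$ preserves the boundary conditions. Near $\Gamma$ we have $(h^2\Delta+1)B_h=O(h^2r^{-5/2})$, hence
\begin{equation}\label{eq:outer}
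\|(1-\chi_R)(h^2\Delta+1)B_h\|_*\le C_\varphi(h/R+h^2).
\end{equation}
For a function $w$ of $y$, we denote by $w^h(Y)=h^{1/2}w(hY)$ the rescaled function. By i),
\begin{equation}\label{eq:resc}
r^{1/2}B_h^h=e^{ir}\varphi+e^{-ir}T_h\varphi+O(h),\qquad r=|Y|,
\end{equation}
in $\Con^1$ on $R\le r\le2R$, for fixed $R$. We shall also use
\begin{equation}\label{eq:comm}
[\Delta,\chi(r/R)]\,(r^{-1/2}\psi)=r^{-1/2}\big(2R^{-1}\chi'(r/R)\d_r\psi+R^{-2}\chi''(r/R)\psi\big).
\end{equation}

\section{Bound states and the semiclassical measure}\label{sec:iff}

\subsection{The two conditions are necessary}
The necessity of GCC is classical. Suppose that a ray of length $T$ avoids $\omega$. Almost all rays are reflected transversally and outside $\Gamma$, and the flow is continuous. So there are such rays on which $\int_0^Ta\,dt$ is arbitrarily small. Gaussian beams~\cite{Ra} along them give $\|e^{TA}\|=1$.

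\begin{proposition}\label{prop:nec}
If there is a bound state, there is a sequence satisfying \eqref{eq:quasi}.
\end{proposition}

\begin{proof}
Let $f$ be a bound state, and let $h\to0$ along a sequence for which $T_hf+Sf\to0$. Given $\eps>0$, choose a finite sum $g$ and $\varphi\in\Con_0^\infty(\F)$ with
\[
\|g-f\|\le\eps,\qquad\|\varphi-f\|\le\eps,\qquad\int|\varphi|^2\int_0^{\ell}a(\gamma_\theta(t))\,dt\,d\theta\le\eps^2 .
\]
The last requirement can be met because the inner integral is continuous on $\F$ and vanishes on $K$. Let $v=h^{-1/2}(Vg)(y/h)$ and
\[
w=\chi_Rv+(1-\chi_R)B_h\in\mathcal D(P).
\]
Then
\[
q:=(h^2P-1)w=\chi_R(\mathsf n^{-1}-1)v-h^2[\Delta,\chi_R](v-B_h)-(1-\chi_R)(h^2\Delta+1)B_h .
\]
For fixed $R$, the first term is $O(h^2)$ in the norm $\|\cdot\|_*$. By \eqref{eq:comm}, the norm of the second is at most
\[
Ch\sup_{R\le r\le2R}\big(\|\d_r\psi\|_{L^2(\Theta)}+R^{-1}\|\psi\|_{L^2(\Theta)}\big),\qquad\psi=r^{1/2}(Vg-B_h^h).
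\]
By \eqref{eq:far} and \eqref{eq:resc}, $\psi=e^{ir}(g-\varphi)-e^{-ir}(Sg+T_h\varphi)+O(1/R)+O_R(h)$. With \eqref{eq:outer} we obtain
\[
\limsup_{h\to0}h^{-1}\|q\|_*\le C\eps+C_{g,\varphi}/R ,
\]
where $C$ does not depend on $\eps$. We fix $R$ so large that the last term is at most $\eps$.

Let $z=(h^2P-1-ih)^{-1}q$ and $u=w-z$. By \eqref{eq:dual}, $\|z\|\lesssim\eps$ for small $h$, and $(h^2P-1)u=-ihz$. Moreover $\|w-B_h\|\to0$. So Lemma~\ref{lem:beam}~iii) gives $\|a^{1/2}u\|\lesssim\eps$ and
\[
\liminf_{h\to0}\|u\|\ge\Big(\int\min(1,\ell)|f|^2d\theta\Big)^{1/2}-C\eps .
\]
We let $\eps\to0$ and normalize.
\end{proof}

\subsection{The limit at the scale of the wavelength}
We now assume GCC and $|K\setminus\F|=0$. Let $u_h$ be a spectrally localized sequence satisfying \eqref{eq:quasi}. We have to produce a bound state. We extract subsequences without changing notation.

Let $\mu$ be a semiclassical measure of $u_h$, extended by zero outside $\Omega$. We use three results of~\cite[Sections 3, 5.1--5.3 and 4.1]{CR}, in this order.
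\begin{description}
\item[M1)] The measure $\mu$ is nonzero, it is carried by $\{|\xi|=1\}$, and $a\mu=0$.
\item[M2)] A segment of ray that does not meet $\Gamma$ is either contained in $\supp\mu$ or disjoint from it.
\item[M3)] Let $(x_1,x_2)$ be normal geodesic coordinates, with $\Omega=\{x_2>0\}$, and let $\mathsf p$ be the principal symbol of $P$. For real $b(x,\xi_1)\in\Con_0^\infty$,
\[
\langle\mu,H_{\mathsf p}b\rangle=-\lim_{h\to0}2\Re\big(b(x_1,0,hD_1)u_h\,|\,hD_2u_h\big)_{x_2=0}.
\]
\end{description}

By Proposition~\ref{prop:apriori}, the rescaled functions satisfy
\begin{equation}\label{eq:growth}
\int_{|Y|<R}\big(|u_h^h|^2+|\nabla u_h^h|^2\big)dY\le CR,\qquad 1\le R\le c/h .
\end{equation}
Also $(\Delta+\mathsf n(hY))u_h^h\to0$ in $L^2$. By Rellich's theorem and Caccioppoli's inequality, $u_h^h$ converges in $H^1_{\rm loc}(\overline\Pi)$ at each junction point. The limit $v$ solves $(\Delta+1)v=0$ with the Zaremba condition. Its coefficient on $\phi_n$ is a solution of Bessel's equation with finite energy at $0$, so $v=\sum c_nV\phi_n$. Since $R^{-1}\int_{r<R}|V\phi_n|^2\to2$, estimate \eqref{eq:growth} gives
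\[
f:=\sum c_n\phi_n\in L^2(\Theta).
\]
The set $\F$ has countably many components. We may thus assume that $T_h$ converges strongly to a unitary operator $T$ on $L^2(\F)$.

\begin{proposition}\label{prop:limit}
We have $f=0$ outside $K$, and $Tf+Sf=0$.
\end{proposition}

\begin{proof}
For $\varphi_\pm\in L^2(\Theta)$ we claim that
\begin{equation}\label{eq:pair}
\lim_{R\to\infty}\big(v\,\big|\,[\Delta,\chi(r/R)]\,r^{-1/2}(e^{ir}\varphi_++e^{-ir}\varphi_-)\big)=2i(f|\varphi_+)+2i(Sf|\varphi_-).
\end{equation}
Indeed, by \eqref{eq:comm} and \eqref{eq:growth} the product is bounded by $C(\|\varphi_+\|+\|\varphi_-\|)$ uniformly in $R$. For finite sums the limit follows from \eqref{eq:far}.

Let $\varphi\in\Con_0^\infty(\F)$. As $(1-\chi_R)B_h$ belongs to $\mathcal D(P)$ and is bounded in $L^2$, \eqref{eq:quasi} gives
\[
h^{-1}\big(u_h\,|\,(h^2P-1)(1-\chi_R)B_h\big)\to0 .
\]
By \eqref{eq:dual} and \eqref{eq:outer}, this quantity equals $(u_h^h\,|\,[\Delta,\chi(r/R)]B_h^h)+O(1/R+h)$. We let $h\to0$ and then $R\to\infty$. From \eqref{eq:resc} and \eqref{eq:pair} we obtain
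\begin{equation}\label{eq:rel}
(f|\varphi)+(Sf|T\varphi)=0 .
\end{equation}

Now let $\theta_*\notin K$. By GCC, $\gamma_{\theta_*}$ meets $\omega$ before any return to $\Gamma$. By M1) and M2), $\gamma_{\theta_*}(t)\notin\supp\mu$ for small $t>0$. We repeat the computation with $\chi(r/r_0)r^{-1/2}e^{ir/h}\varphi$ in place of $B_h$, where $r_0$ is small and $\varphi$ is supported close to $\theta_*$. The new cutoff contributes the product of $u_h$ with a bounded family microlocalized away from $\supp\mu$, and this tends to $0$. Hence $(f|\varphi)=0$, so $f=0$ near $\theta_*$.

Since $|K\setminus\F|=0$, we have $f\in L^2(\F)$, and \eqref{eq:rel} extends to $\varphi=f$. As $S$ and $T$ are unitary,
\[
\|Tf+Sf\|^2=2\|f\|^2+2\Re(Sf|Tf)=0 .\qedhere
\]
\end{proof}

\subsection{Propagation through the junction}
The next proposition shows that $f$ is a bound state, and completes the proof of Theorem~\ref{th:iff}.

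\begin{proposition}
We have $f\ne0$.
\end{proposition}

\begin{proof}
Suppose that $f=0$, so that $u_h^h\to0$ in $H^1_{\rm loc}$. Take normal geodesic coordinates centered at $p\in\Gamma$, with $\d\Omega_N=\{x_1>0\}$. We first prove that
\begin{equation}\label{eq:transport}
\langle\mu,H_{\mathsf p}b\rangle=0\quad\text{for all }b(x,\xi_1)\in\Con_0^\infty\text{ supported near }x=0 .
\end{equation}
After rescaling, the boundary term in M3) is $(b(hY_1,0,D_1)u_h^h\,|\,D_2u_h^h)_{Y_2=0}$. Let $(\psi_j)_{j\in\mathbb Z}$ be a partition of unity by translates, with $\supp\psi_j\subset[j-1,j+1]$. By \eqref{eq:growth} and the equation, the traces satisfy
\[
\|\psi_ju_h^h\|_{H^{1/2}}+\|\psi_jD_2u_h^h\|_{H^{-1/2}}\le C\langle j\rangle^{1/2},
\]
and the left side tends to $0$ for each $j$. The operator $\psi_kb(hY_1,0,D_1)\psi_j$ has norm $O(\langle j-k\rangle^{-\infty})$ on $H^{1/2}$, uniformly in $h$. By the boundary conditions, only indices $j\ge-1$ and $k\le1$ contribute. The double sum thus tends to $0$ by dominated convergence, which gives \eqref{eq:transport}.

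Next, there is $t_0>0$ such that every ray with $x(0)=0$ satisfies
\begin{equation}\label{eq:escape}
\frac d{dt}|x(t)|\ge\frac12\quad\text{for }0<t\le t_0,
\end{equation}
with one-sided derivatives at reflections. Indeed $\dot x_1$ and $\dot x_2^2$ are uniformly Lipschitz in $t$. If $|\dot x_2(0)|\ge1/10$, there is no reflection for a short time and \eqref{eq:escape} is clear. Otherwise, for a short time, $|\dot x_2|\le0.2$ and $0.9\le|\dot x_1|\le1.1$. Then $x\cdot\dot x\ge0.77\,t$ and $|x|\le1.2\,t$.

Let $\rho_0\in\supp\mu$ lie over $p$, with tangential component $\xi_1^0$. Suppose that its ray is outside $\supp\mu$ at some time in $(0,t_0]$. By continuity of the flow and M2), the ray of any $\rho\in\supp\mu$ near $\rho_0$ with $x\ne0$ must reach $p$ within time $t_0$. By \eqref{eq:escape}, $H_{\mathsf p}|x|\le-1$ at such points. Let
\[
b=\psi\big(\delta-|x|-(\xi_1-\xi_1^0)^2\big),
\]
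where $\psi$ is smooth, $\psi=0$ on $(-\infty,0]$ and $\psi'>0$ on $(0,\infty)$. By Proposition~\ref{prop:apriori}, $\mu(\{x=0\})=0$. So \eqref{eq:transport} applies to $b$, on approximating $|x|$ by $(|x|^2+\eps^2)^{1/2}$. For small $\delta$ it gives
\[
0\ge(1-C\sqrt\delta)\,\big\langle\mu,\psi'\big(\delta-|x|-(\xi_1-\xi_1^0)^2\big)\big\rangle ,
\]
which contradicts $\rho_0\in\supp\mu$.

Together with M2), this shows that $\supp\mu$ is invariant under the forward flow. It is nonempty and avoids $\omega$ by M1). This contradicts GCC.
\end{proof}

\section{Construction of a bound state}\label{sec:ex}

\subsection{Two profiles}
Let $\mathcal E$ be the space of real functions in $\Con^\infty(\R)$ of the form $\sum_{n\text{ even}}c_n\phi_n$. They are even, they satisfy $f(\theta+2\pi)=-f(\theta)$, and their restrictions to $(0,\pi)$ satisfy $Sf=f$. All our examples rest on the following result.

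\begin{proposition}\label{prop:profiles}
There exist $\pi/2<\theta_1<\theta_2=3\pi/4$, functions $f_1,f_2\in\mathcal E$, and an odd increasing diffeomorphism $\sigma:[-\theta_1,\theta_1]\to[-\theta_2,\theta_2]$ with the following properties, where $\theta_0=\theta_2-\theta_1$.
\begin{description}
\item[i)] $f_j>0$ on $[0,\theta_j)$ and $f_j=0$ on $[\theta_j,\pi]$.
\item[ii)] $f_1=\sqrt{\sigma'}\,f_2\circ\sigma$ on $[-\theta_1,\theta_1]$.
\item[iii)] Near $\theta_1$, $f_1(\theta)=f_2(\theta+\theta_0)$ and $\sigma(\theta)=\theta+\theta_0$.
\item[iv)] $\sigma(\pi-\theta_1)>\pi/2$.
\end{description}
\end{proposition}

\begin{proof}
By the binomial series, the locally integrable function
\[
F(\theta)=\Re\frac{e^{i\theta/2}}{\sqrt{1+e^{2i\theta}}}=\sum_{m\ge0}\binom{-1/2}{m}\cos\big((2m+\tfrac12)\theta\big)
\]
involves only the $\phi_n$ with $n$ even. Since $1+e^{2i\theta}=2e^{i\theta}\cos\theta$, we have
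\[
F=(2\cos\theta)^{-1/2}\ \text{ for }|\theta|<\pi/2,\qquad F=0\ \text{ for }\pi/2<|\theta|<3\pi/2 .
\]
Let $k$ be smooth, even, positive on $(-\delta,\delta)$ and zero elsewhere, with $\delta\le\pi/4$. Then $k*F\in\mathcal E$, and i) holds with endpoint $\pi/2+\delta$. We fix such a $k$ with $\delta=\pi/4$, normalized so that $f_2=k*F$ has norm $1$ in $L^2(0,\pi)$.

Now let $\delta$ be small, and set $\theta_1=\pi/2+\delta$ and $k_\delta=\delta^{-1}k(\cdot/\delta)$. Choose $e_\delta$ smooth, even, positive on $(-\delta,\delta)$ and bounded by $\sup k$, with $e_\delta(t)=k(t+\theta_0)$ for $t\ge\delta/2$. Then
\[
\|e_\delta*F\|_\infty\lesssim\delta^{1/2},\qquad\|k_\delta*F\|_\infty\lesssim\delta^{-1/2},\qquad\|k_\delta*F\|_{L^2(0,\pi)}\to\infty\ \text{ as }\delta\to0 .
\]
The last property holds because $F\notin L^2(0,\pi)$. So there is $s_\delta>0$, tending to $0$, such that
\[
f_1=(e_\delta+s_\delta k_\delta)*F
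\]
has norm $1$. Near $\theta_1$, this convolution only involves values of the kernel near $t=\delta$, where $k_\delta=0$. This gives the first half of iii).

Define $\sigma$ by $\int_0^{\sigma(\theta)}f_2^2=\int_0^\theta f_1^2$. It is smooth with $\sigma'>0$ on $(-\theta_1,\theta_1)$, and ii) holds. As the norms are equal, we also have $\int_{\sigma(\theta)}^\pi f_2^2=\int_\theta^\pi f_1^2$. Hence $\sigma$ is a translation near $\theta_1$. Finally
\[
\int_{\sigma(\pi-\theta_1)}^\pi f_2^2=\int_{\pi/2-\delta}^{\pi/2+\delta}f_1^2\lesssim\delta^2+s_\delta^2\to0 ,
\]
whereas $\int_{\pi/2}^\pi f_2^2$ is fixed and positive. This gives iv) for small $\delta$.
\end{proof}

\subsection{Two mirrors}
The next lemma, proved in Appendix~\ref{sec:app}, realizes any increasing angular map with two nearly parabolic mirrors.

\begin{lemma}\label{lem:mirror}
Let $I=[s_0,s_1]$, and let $\alpha_1,\alpha_2:I\to(0,\pi)$ be smooth with positive derivatives. Set
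\[
p_1=(0,0),\quad p_2=(X,0),\quad e_1=(-\cos\alpha_1,\sin\alpha_1),\quad e_2=(\cos\alpha_2,\sin\alpha_2).
\]
For large $X$ there are smooth arcs $M_j=m_j(I)$, where $m_j=p_j+r_je_j$ and $r_j>0$, with the following properties.
\begin{description}
\item[i)] The broken lines $[p_1,m_1(\theta),m_2(\theta),p_2]$ are transversal to $M_1$, $M_2$ and obey the law of reflection. They have the same length $\ell$, and no conjugate point between their ends.
\item[ii)] Let $Z$ be their union and $\mathcal C$ its convex hull. Then $\d\mathcal C$ consists of $M_1$ and $M_2$, which have positive curvature, and of four segments. It has corners at the six points $p_j$, $m_j(s_0)$, $m_j(s_1)$.
\item[iii)] The inward normals of $M_j$ have negative vertical component. The height of $m_j$ is $\tan(\alpha_j/2)+O(1/X)$.
\end{description}
\end{lemma}

\subsection{Proof of Theorem~\ref{th:euclid}}
We apply Lemma~\ref{lem:mirror} with
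\[
I=[0,\theta_1],\qquad\alpha_1=\theta+\pi/8,\qquad\alpha_2=\sigma(\theta)+\pi/8 .
\]
Prolong each mirror slightly, keeping its curvature positive. Through $p_j$ draw a short circular arc, tangent to $[p_j,m_j(0)]$ and bending away from $\mathcal C$. We join these four arcs into a smooth Jordan curve $\d\Omega$ as follows.
\begin{itemize}
\item The upper part $\d\Omega_N$ runs from $p_1$ to $p_2$ through $M_1$ and $M_2$. Elsewhere it lies outside $\mathcal C$.
\item The lower part $\d\Omega_D$ runs below $Z$ without touching it. It passes above the segments $\{1\}\times[0,\frac1{10}]$ and $\{X-1\}\times[0,\frac1{10}]$, which lie outside $\overline\Omega$. There is room for this, since over $[1,X-1]$ the set $Z$ has height at least $\tan(\pi/16)-O(1/X)>1/6$.
\end{itemize}
We choose the connecting arcs so that their curvature has only simple zeros. Then $\Omega$ has finite contact, $\Gamma=\{p_1,p_2\}$ and $Z\cap\d\Omega=M_1\cup M_2\cup\Gamma$. Let $a\ge0$ be smooth with zero set exactly $Z$.

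At $p_1$ and $p_2$, the angles $\theta$ and $\sigma(\theta)$ are measured from the Neumann side. So the directions $(0,\theta_j)$ at $p_j$ belong to $K\cap\F$, and $\iota=0$ there. By Proposition~\ref{prop:profiles}, $f=(f_1,f_2)$ satisfies
\[
Sf=f,\qquad T_hf=e^{i\ell/h}f .
\]
Taking $\ell/h\in\pi+2\pi\mathbb N$, we see that $f$ is a bound state. Proposition~\ref{prop:nec} and Lemma~\ref{lem:quasi} give $\|e^{tA}\|=1$. GCC follows from the next lemma.

\begin{lemma}\label{lem:gcc}
No complete ray is locally straight outside $M_1\cup M_2\cup\Gamma$. In particular no complete ray stays in $Z$.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a ray. It is never tangent to a mirror, for it would glide past its end along a curved arc. So it is a broken line. Each reflection on a mirror strictly decreases its vertical velocity. If $\gamma$ missed $\Gamma$, its height would be concave and bounded on $\R$, hence constant. There would then be no reflection, which is absurd. So $\gamma$ meets $\Gamma$.

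At $p_j$ the two branches of $\gamma$ have directions $\theta$ and $\pi-\theta$. Both lie in $[0,\theta_j]$. Indeed, a half line with another direction misses $M_j$, and to reach the other mirror or the other junction point it would have to cross one of the two excluded segments. So in both time directions $\gamma$ follows the broken lines of Lemma~\ref{lem:mirror}.

In particular $\gamma$ passes through $p_2$, where one branch has a direction $\theta'\le\pi/2$. This branch reaches $p_1$ with direction $\theta=\sigma^{-1}(\theta')$, and $\theta<\pi-\theta_1$ by Proposition~\ref{prop:profiles}~iv). Then $\pi-\theta>\theta_1$, a contradiction.
\end{proof}

This proves the theorem for $d=2$. For $d\ge3$, take a diffeomorphism $\Psi$ of $\overline\Omega$ onto the closed unit disc, with $\Psi(\Gamma)=\{(\pm1,0)\}$. Let $k_0\ge0$ be smooth and convex on $[0,\infty)$, and zero exactly on $[0,1]$. Set
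\[
\Omega'=\{(x,z)\in\Omega\times\R^{d-2},\ |\Psi(x)|^2+k_0(|z|)<1\},\qquad\Gamma'=\d\Omega'\cap\{\Psi_2(x)=0\},
\]
with the damping $a(x)+k_0(2|z|)$. For $|z|<1$ this is a product. Along a complete undamped ray $\dot z$ is therefore constant, hence zero. Such a ray would be a ray of $\Omega$ contained in $Z$, so GCC holds. If $u_h$ satisfies \eqref{eq:quasi} in $\Omega$, so does $u_h(x)\psi(z)$ in $\Omega'$, for a normalized $\psi\in\Con_0^\infty(|z|<1/2)$. \qed

\begin{remark}[Boundary feedback]
The planar example also applies to the feedback $\d_\nu u+a\d_tu=0$ of \cite{KZ,CR14}. By Lemma~\ref{lem:gcc} and compactness, there are $T>0$ and a neighborhood $\U$ of $Z$ such that every ray of length $T$ has a transversal reflection or a gliding point outside $\overline\U$. The $u_h$ and $h\nabla u_h$ tend to $0$ locally outside $Z$. After multiplication by a cutoff with zero normal derivative, they are quasimodes supported in a much smaller neighborhood of $Z$. We may now shrink $\d\Omega_D$ to two short arcs ending at $p_1$ and $p_2$, and put a feedback that is positive on $\d\Omega\setminus\U$ and zero on their support. Geometric control from the boundary holds, and there is no uniform decay.
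\end{remark}

\begin{remark}[The set $K$ does not decide stability]
Replace $\sigma$ by a $\Con^\infty$-close map $\tilde\sigma$, with the same endpoints, which is nowhere analytic on a small interval $I_0$ close to $0$. The construction gives the same set $K$, and GCC still holds. We claim that the new problem is exponentially stable.

Let $g=(g_1,g_2)$ be a bound state. Then $g_j$ and $Sg_j$ vanish on $(\theta_j,\pi)$, and $|g_1|^2=\tilde\sigma'|Sg_2\circ\tilde\sigma|^2$. The kernel of $S=S^{-1}$ is
\[
\frac1{2\pi}\,\mathrm{p.v.}\Big(\sec\frac{\theta-t}2+\sec\frac{\theta+t}2\Big),
\]
so $g_j$ and $Sg_j$ are analytic on $(0,\pi-\theta_j)$. As $\tilde\sigma$ is nowhere analytic on $I_0$, the differential equation forces $g_1=0$ on $I_0$. Writing $g_1=\sum c_n\phi_n$, we find that
\[
g_1(\theta)+i(Sg_1)(\pi-\theta)=\sqrt{2/\pi}\sum_{n\ge0}c_ne^{i(n+1/2)\theta}
\]
vanishes on $I_0$. By the uniqueness theorem for Hardy spaces $g_1=0$, and then $g_2=0$. So there is no bound state, and Theorem~\ref{th:iff} applies.
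\end{remark}

\subsection{Proof of Theorem~\ref{th:corner}}
We apply Lemma~\ref{lem:mirror} with
\[
I=[-\theta_1,\theta_1],\qquad\alpha_1=\frac{7\pi}{10}+\frac\theta3,\qquad\alpha_2=\frac{7\pi}{10}+\frac{\sigma(\theta)}3 .
\]
At $p_j$, the directions of $\mathcal C$ satisfy $9\pi/20\le\alpha_j\le\pi$. They are interior to the sector $|\alpha_j-7\pi/10|\le\pi/3$. Replace the four segments of $\d\mathcal C$ by arcs of positive curvature that prolong the mirrors smoothly and are, near $p_j$, circular arcs tangent to the sides of this sector. We get a strictly convex domain with two corners of angle $2\pi/3$. Let $a\ge0$ vanish exactly on $Z$. At each corner we label the directions by $\theta=3(\alpha_j-7\pi/10)\in[-\pi,\pi]$.

A M\"obius map straightens each corner. In this chart, geometric rays unfold by reflection into $\Con^{1,1}$ curves with bounded acceleration, so they form a compact family. An angular path of length $\pi$ has length $3\pi$ in the variable $\theta$. Hence the two branches of a geometric ray at a corner satisfy $|\theta'|=\pi-|\theta|$. If the ray stays in $Z$, both satisfy $|\theta|\le\theta_j$. As $\sigma$ is odd, the proof of Lemma~\ref{lem:gcc}, applied to $|\theta|$, shows that no complete geometric ray stays in $Z$. This gives the control property.

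Proposition~\ref{prop:apriori} holds in the sector, because now $\mathsf L\ge9/4-1/4$. The $\phi_n$ are Dirichlet eigenfunctions of the angular operator, and the associated Bessel functions are $J_{3n+3/2}$. For even $n$,
\[
J_{3n+3/2}(r)=\pm\sqrt{2/\pi r}\,\big(\cos r+O(1/r)\big).
\]
So for every finite sum $g\in\mathcal E$ there is a model solution with $r^{1/2}Vg=(e^{ir}+e^{-ir})g+O(1/r)$. There are two Dirichlet reflections, so that $T_hf=e^{i\ell/h}f$ for $f=(f_1,f_2)$. We take $\ell/h\in2\pi\mathbb N$. The proof of Proposition~\ref{prop:nec}, with $g\in\mathcal E$ and with $Sg$ replaced by $-g$, gives \eqref{eq:quasi}. \qed

\section{Logarithmic lower bound}\label{sec:log}

\subsection{A metric on the hemisphere}
We keep the notation of Proposition~\ref{prop:profiles}. Fix $0<\eta<\theta_0$ such that $f_1(\theta)=f_2(\theta+\theta_0)$ for $|\theta-\theta_1|\le\eta$. We extend $\sigma$ to an odd diffeomorphism of $\R$, with $\sigma(\theta+2\pi)=\sigma(\theta)+2\pi$ and $\sigma(\theta)=\theta+\theta_0$ for $|\theta-\theta_1|\le\eta$.

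Let $\zeta(r)$ be smooth with values in $[0,1]$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. On $(0,\pi)\times\R/2\pi\mathbb Z$ set
\[
g_0=dr^2+\beta^2\sin^2r\,d\theta^2,\qquad\beta=1-\zeta(r)+\zeta(r)\sigma'(\theta).
\]
This is the round metric in the coordinates $(r,\theta)$ for $r\le1$, and in the coordinates $(r,\sigma(\theta))$ for $r\ge2$. Adding the two poles, we get a smooth Riemannian sphere. It is also round for $\big||\theta|-\theta_1\big|<\eta$.

Let $\D=\{0\le\theta\le\pi\}$, with the Neumann condition on $\theta=0$ and the Dirichlet condition on $\theta=\pi$. We call a metric on the sphere \emph{symmetric} if $\theta\mapsto-\theta$ is an isometry. For such a metric $\d\D$ is totally geodesic, and the rays of $\D$ are the folded geodesics of the sphere.

\begin{lemma}\label{lem:lune}
The closed lune $Z=\{|\theta|\le\theta_1\}$ has a symmetric neighborhood $\U$ such that no complete geodesic of $g_0$ stays in $\overline\U$.
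\end{lemma}

\begin{proof}
By compactness it suffices to show that none stays in $Z$. A geodesic through a pole is a union of meridians. At $r=0$ the quantity $|\theta|$ changes into $\pi-|\theta|$, and at $r=\pi$ the same holds for $|\sigma(\theta)|$. So it leaves $Z$, as in Lemma~\ref{lem:gcc}.

On any other geodesic $\dot\theta$ never vanishes, since meridians are geodesics. If it stayed in $Z$, then $\theta(t)$ would have a limit as $t\to\infty$. A limit of its time translates would be a complete geodesic contained in one closed meridian, which is impossible.
\end{proof}

The main step towards Theorem~\ref{th:log} is the following result.

\begin{proposition}\label{prop:exp}
Let $L$ be a large integer and $\lambda^2=L^2-1/4$. There are a symmetric metric $g_L=g_0+O(1/L)$ in $\Con^\infty$, and a function $u_L$ of norm $1$ in the domain of the Zaremba Laplacian of $(\D,g_L)$, such that
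\[
\|(\Delta_{g_L}+\lambda^2)u_L\|+\|u_L\|_{L^2(\D\setminus\U)}\le e^{-\delta L},
\]
with $\delta>0$ independent of $L$.
\end{proposition}

\subsection{Waves on the round sphere}
We call a family of functions \emph{negligible} on an open set if, on each compact subset, it is $O(e^{-\delta L})$ with all its derivatives for some $\delta>0$. Let $\mathsf P_n$ be the Legendre polynomials. For $f=\sum c_n\phi_n\in\mathcal E$, set
\[
f^\sharp(s,\theta)=\sum c_n\mathsf P_n(s)\phi_n(\theta),\qquad
U_f=iL\sqrt{\sin r}\int_0^1(\cos r+is\sin r)^{L-1}f^\sharp(s,\theta)\,ds .
\]

\begin{lemma}\label{lem:sphere}
For the round metric on $0<r<\pi$, the following properties hold.
\begin{description}
\item[i)] $\Im U_f$ is in the domain of the Zaremba Laplacian of the hemisphere and $(\Delta+\lambda^2)\Im U_f=0$. Moreover $(\Delta+\lambda^2)U_f$ is negligible.
\item[ii)] $\sqrt{\sin r}\,e^{-iLr}U_f=f(\theta)+O(1/L)$, locally in $\Con^\infty$.
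\item[iii)] If $\tilde f\in\mathcal E$ and $f=\tilde f(\cdot+c)$ on an open interval $I$, then $U_f(r,\theta)-U_{\tilde f}(r,\theta+c)$ is negligible for $\theta\in I$.
\end{description}
\end{lemma}

\begin{proof}
The $c_n$ decay rapidly, so $f^\sharp$ is smooth on $[-1,1]\times\R$. It is real and even in $s$, and $f^\sharp(1,\cdot)=f$. With $\mathcal L=\d_s(1-s^2)\d_s-1/4$, we have $\d_\theta^2f^\sharp=\mathcal Lf^\sharp$. The function $E=\sqrt{\sin r}\,(\cos r+is\sin r)^{L-1}$ satisfies
\[
\big(\d_r^2+\cot r\,\d_r+\sin^{-2}r\,\mathcal L+\lambda^2\big)E=0 .
\]
This expresses that $(x_0+ix_1)^{L-1}$ is a spherical harmonic on $\mathbb S^3$. Integrating by parts in $s$, we find that $(\Delta+\lambda^2)U_f$ reduces to a boundary term at $s=0$. It contains the factor $\cos^{L-2}r$, so it is negligible. For
\[
\Im U_f=\frac L2\int_{-1}^1Ef^\sharp\,ds
\]
there is no boundary term. By orthogonality of the $\mathsf P_n$, this is a finite sum of terms $(\sin r)^{n+1/2}\phi_n(\theta)$ multiplied by polynomials in $\cos r$. This proves i).

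For ii), write $iL\sin r\,(\cos r+is\sin r)^{L-1}=\d_s(\cos r+is\sin r)^L$ and integrate by parts $N$ times. The terms at $s=1$ give the stated expansion, and those at $s=0$ are negligible. The remainder is $O(L^{1+k-N})$ in $\Con^k$, with $N$ arbitrary.

For iii), the Mehler--Dirichlet formula for $\mathsf P_n$ gives
\[
f^\sharp(\cos\vartheta,\theta)=\frac1{\pi\sqrt2}\int_{-\vartheta}^{\vartheta}\frac{f(\theta-t)}{\sqrt{\cos t-\cos\vartheta}}\,dt .
\]
Hence $f^\sharp(s,\theta)=\tilde f^\sharp(s,\theta+c)$ for $s$ near $1$, locally uniformly in $\theta\in I$. For the other values of $s$ we use $|\cos r+is\sin r|^2=1-(1-s^2)\sin^2r<1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}

\paragraph{Gluing the two waves.}
For a parameter $\tau\in[-1,1]$ set
\[
U=\beta^{-1/2}\Big((1-\zeta)U_{f_1}(r,\theta)+\zeta\sqrt{\sigma'}\,U_{f_2+\tau f_1}(r,\sigma(\theta))\Big).
\]
This function is even in $\theta$ and vanishes at $\theta=\pi$. By Lemma~\ref{lem:sphere}~i), $(\Delta_{g_0}+\lambda^2)\Im U=0$ for $r<1$ and for $r>2$. By Lemma~\ref{lem:sphere}~iii), $U$ is negligible outside $Z$, and $U-U_{f_1}$ is negligible on the round region $\big||\theta|-\theta_1\big|<\eta$. Therefore, on $0<r<\pi$,
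\begin{equation}\label{eq:negl}
(\Delta_{g_0}+\lambda^2)U\text{ is negligible outside }Q_0=\{1\le r\le2,\ |\theta|\le\theta_1-\eta\}.
\end{equation}
We shall remove the error on $Q_0$ by changing the metric in the larger rectangle
\[
Q=\{1/2<r<5/2,\ |\theta|<\theta_1-\eta/2\},
\]
on which $f_1$ is bounded below.

\paragraph{Adjusting the flux.}
Let $J=\lambda^{-1}\Im(\overline U\,{*dU})$, where $*$ is the Hodge operator of $g_0$. By \eqref{eq:negl}, $dJ$ is negligible outside $Q_0$. Take $\chi\in\Con_0^\infty(Q)$, even in $\theta$ and equal to $1$ near $Q_0$. Stokes' formula on $1/2\le r\le5/2$ and Lemma~\ref{lem:sphere}~ii) give
\[
\int\chi\,dJ=\int_{-\pi}^{\pi}\big((f_2+\tau f_1)^2-f_1^2\big)d\theta+O(1/L)=\int_{-\pi}^{\pi}\big(2\tau f_1f_2+\tau^2f_1^2\big)d\theta+O(1/L).
\]
The left side is continuous in $\tau$, and $\int f_1f_2>0$. We can thus fix $\tau=O(1/L)$ such that $\int\chi\,dJ=0$.

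By Proposition~\ref{prop:profiles}~ii), we can then write $U=\rho e^{i\lambda\Phi}$ on $Q$, with
\[
\rho=(\beta\sin r)^{-1/2}f_1+O(1/L),\qquad\Phi=r+O(1/L),\qquad J=\rho^2{*d\Phi}=f_1^2\,d\theta+O(1/L)
\]
in $\Con^\infty$. So $\chi\,dJ=O(1/L)$, and its integral is zero. The Poincar\'e lemma with compact supports gives a one-form $Y=O(1/L)$, supported in a fixed compact subset of $Q$, with $dY=\chi\,dJ$. By averaging, we may take $Y$ odd under $\theta\mapsto-\theta$, as $J$ is.

\paragraph{Correcting the metric.}
On $Q$ define
\[
\tilde g=d\Phi^2+\rho^{-4}(J-Y)^2,\qquad m=1-\lambda^{-2}\rho^{-1}\Delta_{\tilde g}\rho,\qquad g'=m\tilde g .
\]
Both metrics are symmetric and equal to $g_0+O(1/L)$. For any metric,
\begin{equation}\label{eq:polar}
e^{-i\lambda\Phi}\Delta U=\Delta\rho-\lambda^2|d\Phi|^2\rho+i\lambda\rho^{-1}\dv(\rho^2\nabla\Phi).
\end{equation}
For $\tilde g$ we have $|d\Phi|=1$ and $\rho^2\,\tilde*d\Phi=J-Y$. The differential of the latter is $(1-\chi)dJ$, which is negligible. Hence $\Delta_{\tilde g}U+\lambda^2mU$ is negligible on $Q$. In dimension two $\Delta_{g'}=m^{-1}\Delta_{\tilde g}$, so $(\Delta_{g'}+\lambda^2)U$ is negligible on $Q$.

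Outside $\supp Y$ we have $\tilde g=|d\Phi|^2_{g_0}\,g_0$, and so
\[
g'=\big(|d\Phi|_{g_0}^2-\lambda^{-2}\rho^{-1}\Delta_{g_0}\rho\big)g_0 .
\]
By \eqref{eq:negl} and the real part of \eqref{eq:polar}, $g'-g_0$ is negligible outside a fixed compact subset $Q_1\supset Q_0$ of $Q$. Take an even $\chi_1\in\Con_0^\infty(Q)$ equal to $1$ near $Q_1$, and set $g_L=g_0+\chi_1(g'-g_0)$.

Then $(\Delta_{g_L}+\lambda^2)\Im U$ vanishes near the poles and is exponentially small elsewhere. The boundary conditions hold because $g_L$ is symmetric. The function $\Im U$ is exponentially small on $\D\setminus\U$, and its norm is bounded below by Lemma~\ref{lem:sphere}~ii). We obtain $u_L$ by normalizing it. \qed

\subsection{Proof of Theorem~\ref{th:log}}
Let $\mathbb T=\R/2\pi\mathbb Z$. On $\D\times\mathbb T^{d-2}$, with the boundary conditions inherited from $\D$, let $a\ge0$ vanish exactly on $\overline\U\times\{|z|\le1\}$. For the metric $g_0+dz^2$, a complete geodesic in this set has $\dot z=0$. So GCC holds by Lemma~\ref{lem:lune}. Geodesics of the doubled manifold depend continuously on the metric. Hence GCC holds for all symmetric metrics in a $\Con^2$ neighborhood of $g_0+dz^2$.

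Choose balls $B_n$ whose doubles are disjoint and contained in $\{|z|<1\}$. Take $\chi_n\in\Con_0^\infty(2B_n)$ equal to $1$ on $B_n$, and $\psi_n\in\Con_0^\infty(\frac12B_n)$ nonnegative and nonzero. We use the metric
\[
G=dz^2+c(z)^2\Big(g_0+\sum_n\chi_n(z)(g_{L_n}-g_0)\Big),\qquad c=1+\sum_n\eps_n\psi_n .
\]
We first fix the $\eps_n>0$ small enough, and then take each $L_n$ large enough. The two series then converge in $\Con^\infty$, and $G$ lies in the above neighborhood. We remain free to increase each $L_n$.

Over $B_n$ we have
\[
\Delta_G=c^{-2}\Delta_{g_{L_n}}+c^{-2}\dv_z(c^2\nabla_z).
\]
Let $\lambda^2=L_n^2-1/4$. Let $\Lambda^2$ be the first Dirichlet eigenvalue on $B_n$ of $-\Delta_z+\lambda^2c^{-2}+c^{-1}\Delta c$, with normalized eigenfunction $\phi$. As $L_n\to\infty$,
\[
\Lambda/\lambda\to\min_{B_n}c^{-1}<1 ,
\]
whereas $c=1$ near $B_n\setminus\frac12B_n$. By Agmon's estimate \cite[Chapter 7]{Zw}, $\phi$ is exponentially small in $H^1$ on this shell. Take $\tilde\chi_n\in\Con_0^\infty(B_n)$ equal to $1$ on $\frac12B_n$, and set $w=u_{L_n}\,\tilde\chi_nc^{-1}\phi\in\mathcal D(P)$. By Proposition~\ref{prop:exp}, for large $L_n$,
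\[
\|(P-\Lambda^2)w\|+\Lambda\|aw\|\le e^{-\delta_n\Lambda}\|w\| .
\]
Here $\delta_n>0$ does not depend on any of the $L_k$.

Let $W=(w,i\Lambda w)$ and $t_n=e^{\delta_n\Lambda}$. By \eqref{eq:duh}, $\|e^{t_nA}W\|_H\ge\frac12\|W\|_H$ and $\|W\|_{\mathcal D(A)}\le2\Lambda\|W\|_H$. Hence
\[
\|e^{t_nA}\|_{\mathcal L(\mathcal D(A),H)}\ge\frac1{4\Lambda}=\frac{\delta_n}{4\log t_n}.
\]
Since $\kappa(t)\log t\to0$, we can take $L_n$ so large that $t_n\ge n$ and the right side exceeds $n\kappa(t_n)$. The uniform boundedness principle provides $U_0$. \qed

\appendix
\section{Proof of Lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:beam}]
This is the usual construction of geometric optics. Between their ends, the rays $\gamma_\theta$ with $\theta\in\supp\varphi$ avoid $\Gamma$. Between two reflections they sweep out a Lagrangian submanifold of $\{|\xi|=1\}$. On each such piece we take a semiclassical Lagrangian distribution~\cite{Du} with phase the length from $\Gamma$ and principal symbol $\varphi(\theta)|d\theta\,dt|^{1/2}$, up to a constant of modulus one. We solve the transport equations to all orders.

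The reflections are transversal, so the boundary condition determines each piece from the previous one (see \cite[Section 24.2]{Ho}). The principal symbol is multiplied by $-1$ on $\d\Omega_D$ and by $1$ on $\d\Omega_N$. Each conjugate point contributes the Maslov factor $e^{-i\pi/2}$. Away from $\Gamma$, the sum of the pieces solves the equation and the boundary conditions up to $O(h^\infty)$. An $O(h^\infty)$ correction makes the boundary conditions exact.

Near $\Gamma$, the first and last pieces are $r^{-1/2}e^{\pm ir/h}$ times classical amplitudes, with leading terms $\varphi$ and $T_h\varphi$. We remove the lower order terms near $\Gamma$ with a fixed radial cutoff, at the cost of an error $O(h^2)$. This gives i) and ii). The pieces are disjoint in phase space, and $|B_h|^2\lesssim1/r$ near $\Gamma$. This gives iii).

In Section~\ref{sec:ex} there are no conjugate points between the ends, and each piece is an ordinary WKB function.
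\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
Let $e=(m_2-m_1)/|m_2-m_1|$. The law of reflection reads $(e-e_1)\cdot m_1'=0$ and $(e+e_2)\cdot m_2'=0$, that is
\[
r_1'=\frac{r_1\,e\cdot e_1'}{1-e\cdot e_1},\qquad r_2'=-\frac{r_2\,e\cdot e_2'}{1+e\cdot e_2}.
\]
The vector $e$ is a smooth function of $(\theta,r_1,r_2,1/X)$, equal to $(1,0)$ at $1/X=0$. At this value the system has the solution $r_j=(1+\cos\alpha_j)^{-1}$. It describes two parabolas with foci $p_j$, on which the height is $\tan(\alpha_j/2)$. For large $X$, the solution with the same initial values exists on $I$ and differs from this one by $O(1/X)$ in $\Con^\infty$. The mirrors thus have positive curvature. Their inward normals are along $e-e_1$ and $-e-e_2$, which gives transversality and iii).

The derivative of the length is $e_1\cdot m_1'+e\cdot(m_2'-m_1')+e_2\cdot m_2'=0$. Both heights are increasing, so
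\[
\det\big(e,(1-t)m_1'+tm_2'\big)>0\quad\text{for }0\le t\le1 .
\]
Hence there is no conjugate point on the middle segment. The other two segments are radial. This proves i).

Finally, follow the closed curve through $p_1$, $M_1$, $M_2$, $p_2$ and back to $p_1$. Up to $O(1/X)$, the polar angle of its tangent is successively
\[
\pi-\alpha_1(s_0),\quad\frac{\pi-\alpha_1}2,\quad0,\quad-\frac{\pi-\alpha_2}2,\quad-\pi+\alpha_2(s_0),\quad-\pi .
\]
Here $\alpha_1$ increases along $M_1$ and $\alpha_2$ decreases along $M_2$. The angle is therefore nonincreasing, with six jumps of size in $(0,\pi)$ and total variation $2\pi$. So the curve is convex. It is contained in $Z$ and passes through all the vertices of the broken lines, hence it bounds $\mathcal C$. This proves ii).
\end{proof}

\end{document}
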